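\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\La}{\Big\langle}
\newcommand{\Ra}{\Big\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}{\Large\bf
Quantum energy inequalities for Wick polynomials\\[1mm] in four dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
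\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent Let $\phi$ be the free scalar field on four-dimensional Minkowski
space, and let $P$ be a real polynomial which is bounded below. A quantum
energy inequality is a lower bound, independent of the state, for a local
average of an energy density. We determine when the Wick ordered energy
density with potential $P(\phi)$ obeys such an inequality. The main result
is that it does so for every $P$ of degree four, however large the coupling
constant. For every $P$ of degree six or more, no inequality exists. We also
show that the average of $\wick{P(\phi)}$ alone is bounded below only when
the degree is at most two. Finally, for positive mass and any nonnegative
test function $f\ne0$, the sum of the free Hamiltonian and
$\wick{P(\phi)}(f)$ is bounded below if and only if the degree of $P$ is at
most four, and it is then essentially self-adjoint.
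}

\section{Introduction}

Let $\phi$ be the free scalar field of mass $m\ge0$ on Minkowski space
$\R^4$, and let $P$ be a real polynomial which is bounded below. The Wick
ordered energy density with potential $P$, averaged with a nonnegative
function $f\in C_0^\infty(\R^4)$, is the operator
\begin{equation}\label{TP}
T_P(f)=\int_{\R^4}f(x)\,\wick{\Big(\tfrac12(\di_0\phi)^2+\tfrac12|\nabla\phi|^2
+\tfrac12m^2\phi^2+P(\phi)\Big)}(x)\,dx
\end{equation}
in the Fock space. The corresponding classical expression is bounded below.
Wick ordering does not preserve positivity \cite{EGJ}, and one asks whether
$T_P(f)$ nevertheless has a lower bound which does not depend on the state.
Such a bound is called a quantum energy inequality.

For $P=0$ the answer is affirmative, see Ford and Roman \cite{FoR}, Fewster
and Eveson \cite{FE}, and Fewster \cite{F00}. Quadratic expressions in a free
field have since been studied in detail, including cases in which the bound
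must depend on the state; see \cite{BCS,F07,FO} and the review \cite{KS}.
Much less is known beyond degree two. In two space-time dimensions, there is
Nelson's lower bound for the quartic Hamiltonian \cite{N}, and there are
quantum energy inequalities for conformal theories \cite{FH} and for the
Ising model \cite{BCF}. In four dimensions, the closest result known to us
is due to Bostelmann and Fewster \cite{BF}. They derive inequalities for
composite fields in a general theory from the operator product expansion.
These inequalities involve, in general, several fields with different
sampling functions, and a remainder term. To our knowledge, it has remained
open which polynomials $P$ give an operator \eqref{TP} that is bounded
below, and whether the higher even Wick powers are themselves bounded below.
We answer both questions.

Let us explain where the difficulty lies. One may treat $\phi^4$ as the
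square of $\phi^2$ and keep the positive frequencies, as in \cite{FE,BF}.
Wick's theorem then leaves an error which is quadratic in the field and of
the same size as the free energy density. For $P(\phi)=\lambda\phi^4$, this
argument can only succeed when $\lambda$ is small. It uses averaging in time
only, and for averages in time the inequality is in fact false when
$\lambda$ is large (Remark~\ref{worldline}). We use averaging in space as
well. At high energy, the only indefinite term of $\wick{\phi^4}$ which
survives the averaging turns one particle into three, or three into one,
and these particles must be almost collinear. We construct a sum of squares
which reproduces this term, but gives small weight to particles moving in
different directions. Its Wick error is an arbitrarily small multiple of the
free energy density.

We stress that $\phi$ is a free field throughout. Thus \eqref{TP} is the
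energy density in the interaction picture, and we make no claim about
solutions of the nonlinear field equation.

The plan of the paper is the following. In Section~\ref{squares} we estimate
the error caused by Wick ordering of a square, and we deduce a version of
H\"older's inequality for Wick ordered expectations.

The main result is in Section~\ref{existence}. There we prove the quantum
energy inequality for all quartic potentials, and for a class of sampling
functions which contains the fourth power of each real test function.

In Section~\ref{absence} we show that the result cannot be extended. The
kinetic term cannot be left out, and the degree cannot be raised. So the
potentials which admit a quantum energy inequality are exactly those which
are renormalizable by power counting.

Finally, in Section~\ref{hamiltonian} we add $\wick{P(\phi)}(f)$ to the free
Hamiltonian. For every nonnegative test function $f$, we obtain
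semiboundedness and essential self-adjointness. These are four-dimensional
counterparts, for an interaction averaged in time, of the theorems of Nelson
\cite{N} and of Glimm and Jaffe \cite{GJ}.

\section{Lower bounds for squares}\label{squares}

For $q=(q_0,\bq)$ and $x=(x_0,\bx)$ we write $qx=q_0x_0-\bq\cdot\bx$ and
$q^2=qq$, while $|q|$ is the Euclidean norm. Let $\sigma$ be the measure
$(2\pi)^{-3}d\bp/(2p_0)$ on the mass shell $p_0=(|\bp|^2+m^2)^{1/2}$. In the
symmetric Fock space over $L^2(\sigma)$, we denote by $a(p)$, $a^\dag(p)$ the
annihilation and creation operators, by $N$ the number operator, and by $H$
the free Hamiltonian. The field is
$$\phi(x)=\int\big(e^{-ipx}a(p)+e^{ipx}a^\dag(p)\big)\,\sigma(dp).$$
Let $\D$ be the set of vectors with finitely many particles which belong to
the domain of every power of $H$. All operator inequalities are understood
as inequalities of quadratic forms on $\D$.

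Fix a unit vector $\Psi\in\D$. For a polynomial functional $F$ of the field,
we set
$$\la F\ra:=(\Psi,\wick{F}\Psi).$$
The functions $\la\phi(x_1)\cdots\phi(x_n)\ra$ are real, symmetric, and
smooth, they are bounded together with all their derivatives, and they solve
the Klein--Gordon equation in each variable. So, inside the brackets, we may
compute with $\phi$ as with a real classical solution. However, the
functional $\la\cdot\ra$ is not positive.

We use the Fourier transform $\widehat F(q)=(2\pi)^{-4}\int e^{iqx}F(x)\,dx$,
so that $\widehat{FG}=\widehat F*\widehat G$. By $h(D)$ we denote
multiplication of the Fourier transform by $h(q)$, and $\Pi_\pm$ corresponds
to the indicator function of $\{\pm q_0>0\}$. Let $B$ be the open unit ball
of $\R^4$, and let $\G$ be the set of real $\gamma\in C_0^\infty(B)$ whose
derivatives of orders $0,\dots,12$ are bounded by $1$. For $\gamma\in\G$, set
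$$\Phi_\gamma(k):=\widehat{\gamma\phi}(k)
=\int\big(\widehat\gamma(k-p)a(p)+\widehat\gamma(k+p)a^\dag(p)\big)\sigma(dp),
\qquad n_\gamma(k):=\|\Phi_\gamma(k)\Psi\|.$$
The functions $\la\Phi_{\gamma_1}(k_1)\cdots\Phi_{\gamma_n}(k_n)\ra$ belong to
the Schwartz space. Expectations of integrals of products of the fields
$h(D)(\gamma\phi)$, with $h$ bounded and measurable, are defined through
these functions by Plancherel's formula.

In the rest of this section, $0\le m\le1$. The letter $C$ stands for positive
constants which may change from line to line and do not depend on $m$,
$\Psi$, or the functions from $\G$. We measure the size of the state in $B$
by the finite numbers
\begin{gather*}
S:=1+\sup_{\gamma\in\G}\int_{k_0>0}n_\gamma(k)^2\,dk,\qquad
E:=1+\sup_{\gamma\in\G}\int_{k_0>0}(1+k_0^2)\,n_\gamma(k)^2\,dk,\\
W:=\sup_{\gamma\in\G}\La\int(\gamma\phi)^4\,dx\Ra\ge0,\qquad Z:=W+E.
\end{gather*}

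For $\gamma\in\G$ we have $|\widehat\gamma(k)|\le C(1+|k|)^{-12}$. Define
$$\tau(k):=\int(1+|k+p|)^{-12}\sigma(dp),\qquad
\theta(t):=\int_{k_0>-t}\tau(k)\,dk.$$
Since $\sigma(\{|\bp|<r\})\le Cr^2$, the substitution $z=k+p$ gives
\begin{equation}\label{theta}
\theta(t)=\int\frac{\sigma(\{p_0<t+z_0\})}{(1+|z|)^{12}}\,dz\le
\begin{cases}C(1+t^2),&t\ge0,\\ C(1+|t|)^{-6},&t<0.\end{cases}
\end{equation}
By the commutation relations,
\begin{equation}\label{ccr}
n_\gamma(k)^2=\la|\Phi_\gamma(k)|^2\ra+\int|\widehat\gamma(k+p)|^2\sigma(dp).
\end{equation}
The first term on the right is even in $k$. Hence
$n_\gamma(k)^2\le n_\gamma(-k)^2+C\tau(k)$, and \eqref{theta} implies
\begin{equation}\label{negative}
\int_{k_0<0}\theta(k_0)n_\gamma(k)^2\,dk\le CS,\qquad
\int_{\R^4}\theta(k_0)n_\gamma(k)^2\,dk\le CE.
\end{equation}
Integrating \eqref{ccr} over $k_0>0$, we also get
\begin{equation}\label{quadratic}
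\bigg|\La\int\big(\di_0^j(\gamma\phi)\big)^2dx\Ra
-2(2\pi)^4\int_{k_0>0}k_0^{2j}n_\gamma(k)^2\,dk\bigg|\le C,\qquad j=0,1.
\end{equation}
The same argument gives the following form of the inequality of Fewster and
Eveson \cite{FE}. If $\xi$ is $\phi$ or one of its first derivatives, and
$\gamma,\zeta\in C_0^\infty(B)$ are real, then
\begin{align}
\La\int(\gamma\xi+\zeta)^2dx\Ra
&\ge-C\int_{k_0>0}\int(1+|p|^2)|\widehat\gamma(k+p)|^2\sigma(dp)\,dk\notag\\
&\ge-C\|\gamma\|_{C^{10}}^2.\label{FE}
\end{align}
We now apply their method to squares of quadratic expressions.

\begin{lemma}\label{wicklemma}
Let $\gamma,\gamma_i,\gamma_i'\in\G$, $b\in\mathbb C$, and
$\zeta\in C_0^\infty(\R^4)$. Let $c_i$ be measurable functions on
$\R^4\times\R^4$ such that $c_i(k,l)/(1+|k+l|)$ is bounded, $i=1,2,3$. Set
$$O(q):=\sum_{i=1}^3\int c_i(k,q-k)\Phi_{\gamma_i}(k)\Phi_{\gamma_i'}(q-k)\,dk
+b\,\Phi_\gamma(q)+\widehat\zeta(q).$$
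Then
\begin{multline*}
\int_{q_0>0}\la|O(q)|^2\ra\,dq\ge-C|b|^2\\
-C\sum_{i=1}^3\iint_{k_0+l_0>0}|c_i(k,l)|^2
\big(\tau(k)n_{\gamma_i'}(l)^2+\tau(l)n_{\gamma_i}(k)^2\big)\,dk\,dl.
\end{multline*}
\end{lemma}

\begin{proof}
Fix $q$ and write $O=O(q)$. This is a polynomial of degree two in $a$ and
$a^\dag$, whose kernels decrease rapidly with the total momentum transfer. So
$\wick{O}\Psi$ is a vector of the Fock space. Let $O_p$ be the derivative of
$O$ with respect to $a^\dag(p)$, and let $O_{pp'}$ be the second derivative,
which is a number. By Wick's theorem,
\begin{align*}
\|\wick{O}\Psi\|^2&=\la|O|^2\ra+\int\la|O_p|^2\ra\,\sigma(dp)
+\frac12\iint|O_{pp'}|^2\sigma(dp)\sigma(dp'),\\
\|O_p\Psi\|^2&=\la|O_p|^2\ra+\int|O_{pp'}|^2\sigma(dp').
\end{align*}
Therefore $\la|O|^2\ra\ge-\int\|O_p\Psi\|^2\sigma(dp)$. Writing $l=q-k$, we
have
$$\|O_p\Psi\|\le|b\,\widehat\gamma(q+p)|+\sum_{i}\int|c_i(k,l)|
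\big(|\widehat{\gamma_i}(k+p)|\,n_{\gamma_i'}(l)
+|\widehat{\gamma_i'}(l+p)|\,n_{\gamma_i}(k)\big)\,dk.$$
We square this and apply the Cauchy inequality with the measures
$|\widehat{\gamma_i}(k+p)|\,dk$ and $|\widehat{\gamma_i'}(l+p)|\,dk$, whose
masses are at most $C$. Integration in $p$ and $q$ completes the proof.
\end{proof}

\begin{lemma}\label{sos}
Let $O$ be the sum of $b\gamma\phi+\zeta$, with $b,\gamma,\zeta$ as above,
and of at most three products of two fields of the form $h(D)(\gamma'\phi)$,
where $|h|\le2$ and $\gamma'\in\G$ may vary from factor to factor. Then
\begin{equation}\label{sosbound}
\La\int|O|^2dx\Ra\ge-C(E+|b|^2).
\end{equation}
Moreover, for all $t\ge1$ and $g\in\G$,
\begin{gather}
S\le C(Z/t+t),\label{SZ}\\
\Big|\La\int g^4\phi^r\,dx\Ra\Big|\le C(Z/t+tS),\qquad r=0,1,2,3.\label{lower}
\end{gather}
\end{lemma}

\begin{proof}
We have $\int|O|^2dx=(2\pi)^4\int_{q_0>0}\big(|\widehat O|^2+
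|\widehat{\overline O}|^2\big)\,dq$, and $\overline O$ has the same form as
$O$. So \eqref{sosbound} follows from Lemma~\ref{wicklemma} and
\eqref{negative}.

Take $O=(\gamma\phi)^2-t\zeta$, where $\zeta$ is a fixed real test function
equal to $1$ on $B$. Then $2t\la\int(\gamma\phi)^2dx\ra\le W+CE+Ct^2$, and
\eqref{quadratic} gives \eqref{SZ}. For $r\le2$, the left-hand side of
\eqref{lower} is at most $CS$. This is clear for $r=0$, follows from
Plancherel's formula and the Cauchy inequality for $r=1$, and follows from
\eqref{quadratic} for $r=2$. The case $r=3$ is then obtained from
\eqref{sosbound} with $O=(g\phi)^2\pm tg^2\phi$.
\end{proof}

If $h$ is the Fourier transform of a finite complex measure,
$h(q)=\int e^{iqx}\nu(dx)$, we denote by $\|h\|_A$ the total variation of
$\nu$. Let $\mathcal X$ be the space of finite sums
$$\Xi=\sum_i h_i(D)\Pi_{s_i}(\gamma_i\phi),\qquad s_i=\pm,\quad\gamma_i\in\G,$$
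and let $\|\Xi\|_{\mathcal X}$ be the infimum of $\sum_i\|h_i\|_A$ over all
such representations. Complex conjugation preserves $\mathcal X$ and
$\|\cdot\|_{\mathcal X}$.

\begin{lemma}\label{holder}
For any $\Xi_1,\dots,\Xi_4\in\mathcal X$,
$$\Big|\La\int\Xi_1\Xi_2\Xi_3\Xi_4\,dx\Ra\Big|
\le CZ\prod_{i=1}^4\|\Xi_i\|_{\mathcal X}.$$
\end{lemma}

\begin{proof}
We start with M.~Riesz's argument for the conjugate function in $L^4$. Let
$U=\Pi_+(\gamma\phi)$, $\gamma\in\G$. Then $\gamma\phi=U+\overline U$ and
$\int U^4dx=0$. Hence
\begin{align}
\int(\gamma\phi)^4dx&=6\int|U|^4dx+8\re\int\overline UU^3dx\label{68}\\
&=(6-4\sqrt2)\int|U|^4dx+\sqrt2\int\big(U^2+\overline U{}^2+\sqrt2\,|U|^2\big)^2dx.
\notag
\end{align}
Since $6>4\sqrt2$, \eqref{sosbound} gives $\la\int|U|^4dx\ra\le CZ$.

Next, let each $\Xi_i$ be a translate of a field $\Pi_\pm(\gamma_i\phi)$. We
apply \eqref{sosbound} to $\Xi_1\Xi_2-c\,\overline{\Xi_3\Xi_4}$ with $|c|=1$,
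to $|\Xi_1|^2-|\Xi_2|^2$, and to $|\Xi_3|^2-|\Xi_4|^2$. This yields
$$\Big|\La\int\Xi_1\Xi_2\Xi_3\Xi_4\,dx\Ra\Big|
\le\frac14\sum_{i=1}^4\La\int|\Xi_i|^4dx\Ra+CE\le CZ.$$
The constant does not depend on the translations, because these are
multipliers of modulus one. Integrating over the translations, we obtain the
general case.
\end{proof}

\section{Existence of a lower bound in degree four}\label{existence}

For a nonnegative $f\in C_0^\infty(\R^4)$, we define
$$J(f):=\|f\|_{C^{15}}\,|\supp f|+\sum_{1\le|\alpha|\le3}\int_{\{f>0\}}
f\,\Big|\frac{\di^\alpha f}{f}\Big|^{4/|\alpha|}dx\in[0,\infty],$$
where $|\supp f|$ is the Lebesgue measure of the support.

\begin{theorem}\label{main}
Let $m\ge0$, let $P$ be a real polynomial of degree at most four which is
bounded below, and let $\eps>0$. There is a constant $K$, depending only on
$m$, $P$, and $\eps$, such that, for each nonnegative
$f\in C_0^\infty(\R^4)$,
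\begin{equation}\label{mainineq}
\wick{P(\phi)}(f)+\eps\,\wick{(\di_0\phi)^2}(f)\ge-KJ(f).
\end{equation}
Furthermore, $T_P(f)\ge-K'J(f)$, where $K'$ depends only on $m$ and $P$.
\end{theorem}

\begin{remark}
If $f=\zeta^4$ with a real $\zeta\in C_0^\infty(\R^4)$, then
$|\di^\alpha f|\le\mathrm{const}\,|\zeta|^{4-|\alpha|}$ for $|\alpha|\le3$,
and so $J(f)<\infty$. The integrals in $J(f)$ have the same homogeneity as
the integral of $(\di_0^2\sqrt f)^2$, which appears in the bound of \cite{FE}
for $P=0$.
\end{remark}

\begin{remark}
For $P(\phi)=\lambda\phi^4$, the constant $K'$ given by our proof grows very
fast with $\lambda$. We do not determine its true rate of growth.
\end{remark}

The proof rests on the following identity. It refines the classical
inequality $\int u^3|D_0|u\,dx\ge0$ for real $u$, which is a case of the
Stroock--Varopoulos inequality. The elementary formula \eqref{hlawka} behind
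it gives the defect in Hlawka's inequality on the line.

\begin{lemma}\label{identity}
Let $V=h(D)\Pi_+(\gamma\phi)$, where $h$ is bounded and $\gamma\in\G$. Let
$V_t$ be the part of $V$ with frequencies $k_0>t$. Then
\begin{multline*}
\int q_0\La6\,|\widehat{V^2}(q)|^2
+8\re\overline{\widehat V(q)}\,\widehat{V^3}(q)\Ra\,dq\\
=3\int_{q_0>0}q_0\La\big|\big((V+\overline V)^2\big)^\wedge(q)\big|^2\Ra\,dq
+6\int_0^\infty\!\!\int\La|\widehat{V_t^2}(q)|^2\Ra\,dq\,dt.
\end{multline*}
\end{lemma}

\begin{proof}
Let $F$ and $G$ be the Fourier transforms of $V^2$ and $|V|^2$. For $q_0>0$,
the Fourier transform of $(V+\overline V)^2$ equals $F+2G$. We write each
term as an integral over four momenta $k^1,\dots,k^4$, and denote their time
components by $\omega_1,\dots,\omega_4>0$.

The integral $\int q_0\overline GF\,dq$ has the kernel $\omega_1+\omega_2$
against $\widehat V(k^1)\widehat V(k^2)\widehat V(k^3)\overline{\widehat V(k^4)}$,
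where $k^4=k^1+k^2+k^3$. Symmetrization turns this kernel into
$\frac23\omega_4$. So $12\re\int q_0\overline GF\,dq$ gives the second term on
the left-hand side.

All other terms are integrals against
$\widehat V(k^1)\widehat V(k^2)\overline{\widehat V(k^3)\widehat V(k^4)}$, where
$k^1+k^2=k^3+k^4$. The symmetrized kernels of
$$\int q_0|F|^2dq,\qquad4\int_{q_0>0}q_0|G|^2dq=2\int|q_0||G|^2dq,\qquad
\int_0^\infty\!\!\int|\widehat{V_t^2}|^2dq\,dt$$
are $\omega_1+\omega_2$, $|\omega_1-\omega_3|+|\omega_1-\omega_4|$, and
$\min_i\omega_i$, respectively. Thus it remains to see that
\begin{equation}\label{hlawka}
|\omega_1-\omega_3|+|\omega_1-\omega_4|+2\min_i\omega_i=\omega_1+\omega_2.
\end{equation}
With $\omega_{1,2}=s\pm u$ and $\omega_{3,4}=s\pm v$, this is the equality
$|u-v|+|u+v|=2\max(|u|,|v|)$.
\end{proof}

We first prove a local statement, in the notation of Section~\ref{squares}.

\begin{proposition}\label{local}
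Let $M\ge1$ and $\eps>0$. There is a constant $K$, depending only on $M$ and
$\eps$, with the following property. Let $0\le m\le1$, let
$g\in C_0^\infty(B)$ be real with derivatives of orders $0,\dots,14$ bounded
by $1$, and let $P(s)=\sum_{r=0}^4c_rs^r$, where $|c_r|\le M$ and $c_4\ge0$.
Then
$$\La\int g^4P(\phi)\,dx\Ra\ge-\eps Z-K.$$
\end{proposition}

\begin{proof}
By \eqref{SZ} and \eqref{lower}, it suffices to prove that, for
$0<\eps\le1/24$,
\begin{equation}\label{goal}
\La\int(g\phi)^4dx\Ra\ge-C\eps Z-C_\eps S.
\end{equation}
Here and below, $C$ does not depend on $\eps$, while $C_\eps$ depends only on
$\eps$.

\medskip\noindent{\it Step 1. A multiplier.}
Choose $\beta\in(0,1)$ so close to $1$ that
\begin{equation}\label{beta}
1-\beta\le\eps^3,\qquad\frac1{2\beta}\log\frac{1+\beta}{1-\beta}>\frac2{\eps^5}.
\end{equation}
Set $\delta:=\eps(1-\beta)/2$ and
$$\Gamma_j:=\{q\mid q_0>0,\ |\bq|\le(1+\delta)q_0+j\delta\},\qquad j=1,2.$$
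Then $\Gamma_1\subset\Gamma_2$ and $\Gamma_1+\Gamma_1\subset\Gamma_2$. Let
$d\mathbf n$ be the uniform probability measure on the unit sphere of $\R^3$.
For $q\in\Gamma_2$ and $\omega>0$, we define
\begin{gather}
s(q):=\int\frac{d\mathbf n}{1+q_0-\beta\,\mathbf n\cdot\bq}
=\int_0^1\frac{(1+q_0)\,dc}{(1+q_0)^2-\beta^2c^2|\bq|^2},\label{s}\\
s_0(\omega):=\frac12\int_{-1}^1\frac{dc}{1+\omega(1-\beta c)},\qquad
\mu(q):=\frac{s(q)}{s_0(q_0)}.\notag
\end{gather}
We have $\mu=1$ if $|\bq|=q_0$, and $\mu\le1$ if $|\bq|\le q_0$. If
$q\in\Gamma_2$ and $|\bq|>q_0$, then, for $|c|\le1$,
$$|\bq|-q_0\le\eps(1-\beta)(1+q_0)\le\eps\big(1+q_0(1-\beta c)\big).$$
Comparing the denominators in $s(q)$ and $s_0(q_0)$, we conclude that
\begin{equation}\label{mubound}
0<\mu\le(1-\eps)^{-1}\quad\text{on }\Gamma_2.
\end{equation}

The function $\omega s_0(\omega)$ is a mixture of the functions
$\omega/(1+c\omega)$, $c>0$, and so it is a Bernstein function. Its reciprocal
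is therefore completely monotone, that is, it is the Laplace transform of a
positive measure on $[0,\infty)$; see \cite[Chapters 1 and 3]{SSV}. Also,
$$s(q)=\int d\mathbf n\int_0^\infty e^{-t}\,
e^{-t(q_0-\beta\mathbf n\cdot\bq)}\,dt.$$
Multiplying these two representations, we get, for each $R\ge1$, a positive
$\sigma$-finite measure $\nu$ on the cone $\{|\mathbf y|\le\beta y_0\}$ such
that
\begin{equation}\label{laplace}
\mu(q/R)=q_0\int e^{-2yq}\,\nu(dy),\qquad q\in R\Gamma_2.
\end{equation}
Since $\beta(1+\delta)\le1$, the function $e^{-yq}$ is bounded on $R\Gamma_2$
for each $y$ in this cone.

\medskip\noindent{\it Step 2. Insertion of the multiplier.}
Take a smooth function $\eta_0:\R\to[0,1]$ which equals $1$ on
$(-\infty,1/2]$ and $0$ on $[1,\infty)$, and set
$$\eta(q):=\eta_0\Big(\frac{|\bq|^2-q_0^2}{\delta^2(1+q_0^2)}\Big).$$
This function is even, and $\supp\eta\cap\{q_0>0\}\subset\Gamma_1$. Recall
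that a symbol of order $d$ is a smooth function $r$ on $\R^4$ such that
$(1+|q|)^{|\alpha|-d}\,\di^\alpha r$ is bounded for each $\alpha$. We claim
that there are symbols $r_1,r_2$ of order $-2$, depending only on $\eps$,
such that
\begin{equation}\label{division}
1-\eta=q^2r_1,\qquad(1-\mu)\eta=q^2r_2\qquad\text{for }q_0>0.
\end{equation}
The first equality holds because $\eta$ is a symbol of order $0$, and $|q^2|$
is comparable to $1+|q|^2$ on the support of $1-\eta$. By \eqref{s}, the
second one holds with
$$r_2(q)=\frac{\eta(q)}{s_0(q_0)}\int_0^1\frac{(1+q_0)\beta^2c^2\,dc}
{\big((1+q_0)^2-\beta^2c^2q_0^2\big)\big((1+q_0)^2-\beta^2c^2|\bq|^2\big)}.$$
On $\supp\eta\cap\{q_0\ge-1/4\}$, both factors in the denominator are
comparable to $1+|q|^2$, and $s_0(q_0)$ is comparable to $(1+|q|)^{-1}$. So
this formula, multiplied by a smooth cutoff in $q_0$, defines the required
symbol.

We now define
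$$U^0:=\Pi_+(g\phi),\qquad U:=\eta(D/R)U^0,\qquad U':=\mu(D/R)U.$$
The multiplier $q^2$ is the operator $-\Box$. By the Klein--Gordon equation,
$$\Box(g\phi)=2\di_0\big((\di_0g)\phi\big)
-2\sum_{j=1}^3\di_j\big((\di_jg)\phi\big)-(\Box g+m^2g)\phi.$$
Hence, by \eqref{division}, $U^0-U$ and $U-U'$ are sums of five terms of the
form $h(D/R)\Pi_+(\gamma\phi)$, with coefficients of size at most $C/R$. Here
$\gamma\in\G$, and $h$ is $r_i$ or $q_jr_i$. A symbol of negative order is the
Fourier transform of an integrable function, and $\|h\|_A$ is invariant under
dilations. Therefore we can fix $R\ge1$, depending only on $\eps$, so that
$$\|U^0-U\|_{\mathcal X}\le\eps,\qquad\|U-U'\|_{\mathcal X}\le\eps.$$
Denote
\begin{gather*}
X:=\La\int|U|^4dx\Ra,\qquad Y':=\re\La\int\overline{U'}\,U^3dx\Ra,\\
X':=(2\pi)^4\int\mu(q/R)\la|\widehat{U^2}(q)|^2\ra\,dq.
\end{gather*}
By \eqref{68} and Lemma~\ref{holder},
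$$\La\int(g\phi)^4dx\Ra\ge6X+8Y'-C\eps Z,\qquad|Y'|\le CZ.$$
In view of \eqref{mubound}, we may apply Lemma~\ref{wicklemma} with the kernel
$$\big(1-(1-\eps)\mu((k+l)/R)\big)^{1/2}\,\eta(k/R)\,\eta(l/R)\,
\mathbf 1_{\{k_0>0,\ l_0>0\}}.$$
Since $\theta(0)\le C$, this gives $X-(1-\eps)X'\ge-CS$. Consequently,
\begin{equation}\label{reduction}
\La\int(g\phi)^4dx\Ra\ge(1-\eps)(6X'+8Y')-C\eps Z-CS.
\end{equation}

\medskip\noindent{\it Step 3. A sum of squares.}
For $|\mathbf y|\le\beta y_0$, define $V$ by
$\widehat V(k)=e^{-yk}\widehat U(k)$. Then
$\widehat{V^j}(q)=e^{-yq}\widehat{U^j}(q)$. By \eqref{laplace}, the integral
of the left-hand side of Lemma~\ref{identity} with respect to $\nu(dy)$
equals $(2\pi)^{-4}(6X'+8Y')$. By \eqref{mubound}, it converges absolutely.

Write $k^+:=\operatorname{sgn}(k_0)\,k$. The first square on the right-hand
side of Lemma~\ref{identity} has the form considered in
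Lemma~\ref{wicklemma}, with the symmetric kernel
$$c_y(k,l)=(k_0+l_0)^{1/2}\,\eta(k/R)\,\eta(l/R)\,e^{-y(k^++l^+)},
\qquad k_0+l_0>0.$$
The squared kernel of the second square, integrated over $t$, is at most
$c_y(k,l)^2$. By \eqref{laplace},
$$\int c_y(k,l)^2\,\nu(dy)\le\eta(k/R)\,\eta(l/R)\,\mu\big((k^++l^+)/R\big).$$
We apply Lemma~\ref{wicklemma} for each $y$ and $t$, and then integrate. The
result is
\begin{equation}\label{error}
6X'+8Y'\ge-C\int I(l)\,n_g(l)^2\,dl,
\end{equation}
where
$$I(l):=\eta(l/R)\int_{k_0>-l_0}\eta(k/R)\,\mu\big((k^++l^+)/R\big)\,\tau(k)\,dk.$$

\medskip\noindent{\it Step 4. The gain.}
By \eqref{mubound}, $I(l)\le2\theta(l_0)$. We will show that
\begin{equation}\label{gain}
I(l)\le C\eps\,l_0^2+C_\eps,\qquad l_0>0.
\end{equation}
Then \eqref{goal} follows from \eqref{negative}, \eqref{reduction}, and
\eqref{error}.

We may assume that $l\in R\Gamma_1$, and that $l_0\ge R$ exceeds any given
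constant depending on $\eps$. Then $l=(l_0,r\mathbf e)$, where
$|\mathbf e|=1$ and $0\le r\le(1+2\delta)l_0\le(1+\eps^4)l_0$. We insert the
definition of $\tau$ and substitute $k=z-p$. The integration is now over the
set $p_0<l_0+z_0$, with respect to the measure
$(1+|z|)^{-12}dz\,\sigma(dp)$. We divide this set into three parts.

The part where $|z|>\eps^4l_0$ has measure at most $C\eps^{-8}$. Outside this
part, $|\bp|\le2l_0$. The second part consists of the remaining points for
which $|\bp|<\eps l_0$, or the angle between $\bp$ and $\mathbf e$ is less
than $\eps$. Its measure is at most $C\eps^2l_0^2$. On these two parts we use
the bound $\mu\le2$.

On the third part, $-l_0<k_0<0$. So $q:=k^++l^+=l+p-z$ satisfies
$q_0\le2l_0$. Furthermore,
$$l_0+|\bp|-|l_0\mathbf e+\bp|\ge\frac{l_0|\bp|(1-\cos\eps)}{l_0+|\bp|}
\ge\frac{\eps^3l_0}6.$$
By convexity, $|r\mathbf e+\bp|\le\eps^4l_0+\max(|\bp|,|l_0\mathbf e+\bp|)$.
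Hence
$$q_0-|\bq|\ge\frac{\eps^3l_0}6-\eps^4l_0-2|z|\ge\eps^4l_0.$$
Thus $s(q/R)\le R/(\eps^4l_0)$. Since $s_0$ is decreasing, we get
$$\mu(q/R)\le\frac2{\eps^4\,\omega s_0(\omega)},\qquad\omega:=\frac{2l_0}R.$$
As $\omega\to\infty$, the product $\omega s_0(\omega)$ tends to
$\frac1{2\beta}\log\frac{1+\beta}{1-\beta}$. So, by \eqref{beta},
$\mu(q/R)\le\eps$ once $l_0$ is large enough. The third part therefore
contributes at most $\eps\theta(l_0)$, and \eqref{gain} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $0<J(f)<\infty$. We decompose $f$ in the manner of
Fefferman and Phong \cite{FP}. For $x\in\Omega:=\{f>0\}$, let $\rho(x)$ be
the largest number $\rho\le(1+m)^{-1}$ such that
$$\rho^{|\alpha|}|\di^\alpha f(x)|\le f(x)\quad\text{for }1\le|\alpha|\le14,
\qquad\rho^{15}\|f\|_{C^{15}}\le f(x).$$
By Taylor's formula, on a ball of absolute radius, the function
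$z\mapsto f(x+\rho(x)z)/f(x)$ takes values in $[1/2,2]$, and its derivatives
up to order $14$ are bounded by an absolute constant. Hence
$\rho(x')\ge\rho(x)/C$ whenever $|x'-x|\le\rho(x)/C$. Exchanging $x$ and
$x'$, we see that $\rho$ is slowly varying.

By the covering lemma for slowly varying metrics \cite[Section 1.4]{H}, there
is a locally finite family of balls $B_j$ in $\Omega$, with centers $x_j$ and
radii $\ell_j=c\rho(x_j)$, such that the balls of half these radii cover
$\Omega$, and each $B_j$ meets at most $C$ others. Here $c<1$ is a small
absolute constant. On $B_j$, the functions $\rho$ and $f$ are comparable to
$\ell_j$ and $f(x_j)$. For a function $F$ on $B$, write
$F^{[j]}(x):=F((x-x_j)/\ell_j)$. Using a subordinate partition of unity of the
form $\sum_j\chi_j^4=1$, we obtain
\begin{equation}\label{partition}
f=\sum_jw_j\,(g_j^4)^{[j]},\qquad w_j=Cf(x_j),
\end{equation}
where each $g_j$ satisfies the condition of Proposition~\ref{local}. For
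$4\le|\alpha|\le15$, we have $f^{1-4/|\alpha|}\|f\|_{C^{15}}^{4/|\alpha|}
\le\|f\|_{C^{15}}$. So the definition of $\rho$ gives
\begin{equation}\label{w}
w:=\sum_jw_j\le C\int_\Omega f\rho^{-4}dx\le C(1+m)^4J(f).
\end{equation}

The field $\phi_j(x):=\ell_j\phi(x_j+\ell_jx)$ is unitarily equivalent to the
free field of mass $m\ell_j\le1$, and
\begin{equation}\label{scaling}
\int F^{[j]}\phi^r\,dx=\ell_j^{4-r}\int F\phi_j^r\,dx,\qquad
\int F^{[j]}(\di_i\phi)^2dx=\int F(\di_i\phi_j)^2dx.
\end{equation}
By \eqref{FE}, \eqref{partition}, and \eqref{scaling},
\begin{equation}\label{FEglobal}
\wick{(\di_i\phi)^2}(f)\ge-Cw,\qquad\wick{(\phi+b)^2}(f)\ge-Cw,\quad b\in\R.
\end{equation}
This proves the theorem for $\deg P\le2$. It also shows that the bound for
$T_P(f)$ follows from \eqref{mainineq}. So it remains to prove
\eqref{mainineq} when $P$ has degree four and leading coefficient
$\lambda>0$.

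Fix a unit vector $\Psi\in\D$. Let $S_j,E_j,W_j,Z_j$ be the quantities of
Section~\ref{squares} for the field $\phi_j$. By \eqref{quadratic}, they are
bounded uniformly in $j$ by a constant depending on $\Psi$. Hence all the
series below converge. We claim that, with absolute constants $C_1,C_2$,
\begin{equation}\label{sumZ}
\sum_jw_jZ_j\le C_1\La\int f\phi^4dx\Ra+C_2\La\int f(\di_0\phi)^2dx\Ra+Cw.
\end{equation}

To prove this, let $F_j\in C_0^\infty(B)$ be real and bounded in $C^d$ by an
absolute constant, where $d=10$ or $12$. Let $b_j=w_j$ for all $j$, or
$b_j=w_j\ell_j^{-2}$ for all $j$, and set $F:=\sum_jb_jF_j^{[j]}$. Define
$G_j$ on $B$ by $G_j^{[j]}=w_jF/(b_jf)$. By the properties of the covering,
the functions $G_j$ are uniformly bounded in $C^d(B)$. Take an absolute
constant $C_3\ge1+\sup_j\|G_j\|_\infty$. By \eqref{partition},
\begin{equation}\label{compare}
F=C_3\sum_jb_j(g_j^4)^{[j]}-\sum_jb_j(\tilde g_j^4)^{[j]},\qquad
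\tilde g_j:=g_j(C_3-G_j)^{1/4},
\end{equation}
and the functions $\tilde g_j\in C_0^\infty(B)$ are uniformly bounded in
$C^d$.

Let $\gamma_j\in\G$ be arbitrary. We use \eqref{compare} and \eqref{scaling}
three times. With $F_j=\gamma_j^4$ and $b_j=w_j$, \eqref{sosbound} gives
$$\sum_jw_j\La\int\gamma_j^4\phi_j^4\,dx\Ra
\le C_3\La\int f\phi^4dx\Ra+C\sum_jw_jE_j.$$
With $F_j=\gamma_j^2$ and $b_j=w_j$, \eqref{FE} gives
$$\sum_jw_j\La\int\gamma_j^2(\di_0\phi_j)^2dx\Ra
\le C_3\La\int f(\di_0\phi)^2dx\Ra+Cw.$$
With $F_j=-\gamma_j\di_0^2\gamma_j$ and $b_j=w_j\ell_j^{-2}$, \eqref{quadratic}
and \eqref{FE} give
$$-\sum_jw_j\La\int\gamma_j(\di_0^2\gamma_j)\phi_j^2\,dx\Ra\le C\sum_jw_jS_j.$$
Integration by parts shows that the last two left-hand sides add up to
$\sum_jw_j\la\int(\di_0(\gamma_j\phi_j))^2dx\ra$. We take suprema over the
$\gamma_j$ and use \eqref{quadratic}. This bounds $\sum_jw_jW_j$ and
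$\sum_jw_jE_j$, and yields \eqref{sumZ} with the additional term
$C\sum_jw_jS_j$ on the right-hand side. By \eqref{SZ} with a large absolute
$t$, this term is at most $\frac12\sum_jw_jZ_j+Cw$. So \eqref{sumZ} holds.

Finally, take $\eps'>0$ with $C_1\eps'\le\lambda$ and $C_2\eps'\le\eps$, and
set $Q(s):=P(s)-C_1\eps's^4$. The polynomials $\ell_j^4Q(s/\ell_j)$ have
uniformly bounded coefficients, and their coefficient of $s^4$ is
nonnegative. By \eqref{partition}, \eqref{scaling}, and
Proposition~\ref{local},
$$\La\int fQ(\phi)\,dx\Ra\ge-\eps'\sum_jw_jZ_j-Kw.$$
We insert \eqref{sumZ}. The terms with $C_1\eps'$ cancel, and we get
$$\La\int fP(\phi)\,dx\Ra+C_2\eps'\La\int f(\di_0\phi)^2dx\Ra\ge-(K+C\eps')w.$$
Now \eqref{mainineq} follows from \eqref{w} and \eqref{FEglobal}.
\end{proof}

\section{Absence of lower bounds}\label{absence}

We will now see that the kinetic term and the restriction on the degree in
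Theorem~\ref{main} are both needed.

\begin{theorem}\label{nogo}
Let $m\ge0$, let $P$ be a real polynomial of degree $n$ which is bounded
below, and let $f\in C_0^\infty(\R^4)$ be nonnegative and not identically
zero.

{\rm i)} If $n\ge4$, then $\wick{P(\phi)}(f)$ is not bounded below.

{\rm ii)} If $n\ge6$, then neither $T_P(f)$ nor $H+\wick{P(\phi)}(f)$ is
bounded below.
\end{theorem}

\begin{proof}
We may assume that $f(0)>0$. Write $P(s)=\sum_{r\le n}c_rs^r$, so that $c_n>0$.
To a unit vector $\psi\in L^2(\sigma)$ with compact support there corresponds
the wave $u(x)=\int e^{-ipx}\psi(p)\,\sigma(dp)$. For an integer $d$ with
$1\le d<n/2$ and for $0<t<\pi/2$, consider the state
\begin{equation}\label{state}
\Psi=\cos t\;\psi^{\otimes d}-\sin t\;\psi^{\otimes(n-d)}.
\end{equation}
In this state $|\la\phi(x)^r\ra|\le\mathrm{const}\,|u(x)|^r$. The expectation
of $\wick{\phi(x)^n}$ in a state with $d$ particles vanishes. Therefore
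\begin{equation}\label{onemode}
\la\phi(x)^n\ra=-\kappa\sin t\cos t\,\re\big(\overline u{}^{\,n-d}u^d\big)(x)
+\kappa'\sin^2t\,|u(x)|^n,
\end{equation}
where $\kappa,\kappa'>0$ depend only on $n$ and $d$.

\medskip\noindent{\it The case $n\ge6$.}
Take a smooth nonnegative function of $|\bp|$ which is positive exactly for
$1/2<|\bp|<2n$. For each mass $m'\in[0,1]$, let $\psi$ be its normalization,
and let $u_{m'}$ be the corresponding wave. Then $u_{m'}\to u_0$ pointwise as
$m'\to0$, and, uniformly in $m'$,
\begin{equation}\label{decay}
|u_{m'}(x)|\le\mathrm{const}\,(1+|x|)^{-1}.
\end{equation}
Indeed, for $|\bx|\ge|x_0|/4$ this follows by integrating over the angles.
For $|\bx|<|x_0|/4$ it follows by integrating by parts in $|\bp|$, since
$|\bp|/p_0\ge1/\sqrt5$ on the support of $\psi$.

For $m'=0$, let $\nu=\psi\sigma$. The integrable function
$\overline u_0^{\,n-2}u_0^2$ is the Fourier transform of the convolution of
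$\nu^{*2}$ with the reflection of $\nu^{*(n-2)}$. Its integral is $(2\pi)^4$
times the density of this convolution at the origin. The measure $\nu^{*2}$
has a positive continuous density near the point $(n-2,\mathbf 0)$, and this
point lies in the support of the positive measure $\nu^{*(n-2)}$. Hence
$\int\overline u_0^{\,n-2}u_0^2\,dx>0$. So we can take $d=2$ and fix a small
$t$ such that, for $m'=0$, the integral of \eqref{onemode} over $\R^4$ is a
negative number $-A$.

We use the state \eqref{state} for the field $\phi_\ell(x)=\ell\phi(\ell x)$,
whose mass is $m'=m\ell$. As $\ell\to0$,
$$\ell^{n-4}\La\int fP(\phi)\,dx\Ra
=\sum_{r=0}^nc_r\ell^{n-r}\int f(\ell x)\la\phi_\ell(x)^r\ra\,dx\to-c_nf(0)A.$$
Here we used \eqref{decay}. It gives dominated convergence for $r=n$, and it
shows that the other terms tend to zero. On the other hand,
$(\Psi,H\Psi)=O(1/\ell)$. The free energy density of $\phi_\ell$ has
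expectation bounded by a constant times the classical energy density of
$u_{m'}$. The latter has a bounded integral over each time slice, so that
$(\Psi,T_0(f)\Psi)=O(1/\ell)$ as well. Since $n-4\ge2$, this proves ii), and
also i) for $n\ge6$.

\medskip\noindent{\it The case $n=4$.}
We use particles which concentrate on light rays. (Modes with momenta close
to a null direction were used by Fewster and Roman \cite{FeR} to exclude
lower bounds for null averages.) Set $x_\pm=x_0\pm x_1$,
$x_\perp=(x_2,x_3)$, and similarly for $p$. In the coordinates
$(p_+,p_\perp)$,
$$\sigma(dp)=\frac{dp_+\,dp_\perp}{2(2\pi)^3p_+},\qquad
px=\frac{p_+x_-}2+\frac{|p_\perp|^2+m^2}{2p_+}\,x_+-p_\perp\cdot x_\perp.$$
Fix a nonnegative unit vector $\psi\in C_0^\infty((0,\infty)\times\R^2)$
which is positive on $[1,3]\times\{0\}$. Let $v_{m'}(x_+,x_-,x_\perp)$ be its
wave for the mass $m'\in[0,1]$. This wave is a Schwartz function of
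$(x_-,x_\perp)$, uniformly in $m'$ and for bounded $x_+$. The function
$$G(x_+):=\re\int\overline v_0^{\,3}v_0\,dx_-\,dx_\perp$$
is continuous, and $G(0)>0$ by Plancherel's formula. Fix $s>0$ so small that
$G(sx_+)\ge G(0)/2$ on the support of $f$.

For $\Lambda\ge1$ and $y\in\R^2$, the unit vector
$\Lambda^{-1}e^{-ip_\perp\cdot y}\psi(sp_+/\Lambda^2,p_\perp/\Lambda)$ has the
wave
$$u_{\Lambda,y}(x)=\Lambda\,v_{m/\Lambda}\big(sx_+,\ \Lambda^2x_-/s,\
\Lambda(x_\perp-y)\big).$$
We form the state \eqref{state} from this vector, with $d=1$ and a small fixed
$t$. By \eqref{onemode} and dominated convergence, there are $c,c'>0$ such
that, for all $y$ close to $0$,
$$\lim_{\Lambda\to\infty}\La\int f\phi^4dx\Ra
\le-c\int f(x_+,0,y)\,dx_+\le-c'.$$
For $r=1,2,3$, we have $\int f|u_{\Lambda,y}|^r\,dx=O(\Lambda^{r-4})$.

Now take distinct points $y_1,\dots,y_M$ close to $0$. Let
$\Lambda_j=L^j\Lambda$, with $L$ so large that the $M$ one-particle vectors
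have disjoint supports. In the product of the corresponding $M$ states,
$$\la\phi(x)^r\ra=\sum_{r_1+\dots+r_M=r}\frac{r!}{r_1!\cdots r_M!}
\prod_{j=1}^M\la\phi(x)^{r_j}\ra_j,$$
where $\la\cdot\ra_j$ refers to the $j$th state. For $i\ne j$, the product
$u_{\Lambda_i,y_i}u_{\Lambda_j,y_j}$ tends to zero on the support of $f$
faster than any power of $1/\Lambda$. Hence the mixed terms disappear, and
$$\lim_{\Lambda\to\infty}\La\int fP(\phi)\,dx\Ra\le c_0\int f\,dx-c_4c'M.$$
Since $M$ is arbitrary, i) follows.
\end{proof}

Theorems~\ref{main} and \ref{nogo}, together with \eqref{FEglobal}, answer
the two questions of the Introduction.

\begin{corollary}\label{classification}
Let $m\ge0$, let $P$ be a real polynomial which is bounded below, and let
$f\in C_0^\infty(\R^4)$ be nonnegative with $0<J(f)<\infty$. Then $T_P(f)$ is
bounded below if and only if $\deg P\le4$, and $\wick{P(\phi)}(f)$ is bounded
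below if and only if $\deg P\le2$.
\end{corollary}

\begin{remark}\label{worldline}
Averaging in space cannot be omitted from Theorem~\ref{main}. Let
$P(\phi)=\lambda\phi^4$, and average the energy density along the line
$\bx=0$ with a nonnegative $f\in C_0^\infty(\R)$, $f(0)>0$. Use the state
\eqref{state} for the field $\phi_\ell$, with $n=4$, $d=1$, and the radial
function $\psi$ from the first part of the proof. On the line $\bx=0$, the
waves $u_{m'}$ and their derivatives decrease rapidly, uniformly in $m'$, and
$\int(\overline u_0^{\,3}u_0)(x_0,\mathbf 0)\,dx_0>0$. So, for a small $t$, the
expectation multiplied by $\ell^3$ tends to $f(0)(A_0-\lambda A_1)$, where
$A_0$ and $A_1>0$ do not depend on $\lambda$. For large $\lambda$, the average
is therefore not bounded below.
\end{remark}

\section{Semiboundedness and uniqueness of the Hamiltonian}\label{hamiltonian}

For positive mass and for the full free Hamiltonian, the condition
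$J(f)<\infty$ can be removed.

\begin{theorem}\label{ham}
Let $m>0$, let $P$ be a real polynomial of degree at most four which is
bounded below, and let $f\in C_0^\infty(\R^4)$ be nonnegative. Then the
operator $H+\wick{P(\phi)}(f)$ is bounded below and essentially self-adjoint
on $\D$.
\end{theorem}

We need an estimate of the matrix of $\wick{P(\phi)}(f)$ with respect to the
particle number. In this section, the constants $C$ may depend on $m$, $P$,
and the fixed test functions.

\begin{lemma}\label{band}
Let $m>0$, $\deg P\le4$, and $F\in C_0^\infty(\R^4)$. Let $V_{nn'}$ be the
part of $V=\wick{P(\phi)}(F)$ which maps the $n'$-particle space into the
$n$-particle space. Then $V_{nn'}=0$ for $|n-n'|>4$, and
$\|V_{nn'}\|\le C(n+1)^2$.
\end{lemma}

\begin{proof}
The operator $V$ is a linear combination of Wick monomials with $i$ creation
and $j$ annihilation operators, $i+j\le4$. The kernel of such a monomial is
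$\widehat F$, evaluated at the difference of the two total momenta. It
suffices to show that this kernel defines a bounded operator from
$L^2(\sigma^{\otimes j})$ to $L^2(\sigma^{\otimes i})$.

If $i=0$ or $j=0$, the kernel is square integrable. The measure $\sigma^{*2}$
has a bounded density, proportional to $(1-4m^2/q^2)^{1/2}$ on its support,
and
\begin{equation}\label{schur1}
\sup_q\int|\widehat F(\pm(q-p))|\,p_0\,\sigma(dp)<\infty.
\end{equation}
So the Schur test settles the cases $i,j\in\{1,2\}$. The density of
$\sigma^{*3}$ at $q$ is at most a constant times the $\sigma$-measure of those
$p$ for which $q-p$ lies in the forward cone. Passing to the rest frame of
$q$, we bound it by $Cq^2$. For $q=p+z$ with $p$ on the mass shell,
$q^2\le Cp_0(1+|z|)^2$. Hence
\begin{equation}\label{schur2}
\int|\widehat F(\pm(q-p))|\,\sigma^{*3}(dq)\le Cp_0.
\end{equation}
By \eqref{schur1} and \eqref{schur2}, the Schur test with the weights $p_0$
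and $1$ settles the case $\{i,j\}=\{1,3\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ham}]
Take a real $\zeta\in C_0^\infty(\R^4)$ which equals $1$ near $\supp f$, and
set $f_\eta:=f+\eta\zeta^4$, $0<\eta\le1$. We claim that
\begin{equation}\label{littleo}
\eta J(f_\eta)\to0\quad\text{as }\eta\to0.
\end{equation}
Outside $\supp f$, the integrands in $J(f_\eta)$ are at most $C\eta$. On
$\supp f$, after multiplication by $\eta$, they are bounded by
$$\frac{\eta|\nabla f|^4}{(f+\eta)^3},\qquad\frac{\eta|\nabla^2f|^2}{f+\eta},
\qquad C\eta^{2/3},$$
where the derivatives are taken in all four variables. Since $f\ge0$, we have
$|\nabla f|^2\le Cf$, so these functions are uniformly bounded. They tend to
zero almost everywhere, because $\nabla f$ and $\nabla^2f$ vanish almost
everywhere on $\{f=0\}$. This proves \eqref{littleo}.

Next, uniformly in $\eta$,
\begin{equation}\label{Hbound}
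\wick{(\di_0\phi)^2}(f_\eta)\le C(H+1).
\end{equation}
Indeed, the part of $\wick{(\di_0\phi)^2}(x)$ which preserves the particle
number is a positive form, and its integral over $\bx$ equals $H$. The other
two parts of the left-hand side of \eqref{Hbound} have square integrable
kernels, and $N\le H/m$.

Let $V:=\wick{P(\phi)}(f)$. We localize in the particle number, as in the IMS
formula \cite[Section 3.1]{CFKS}. Choose real functions $\chi_j$ on
$[0,\infty)$, $j\ge0$, such that $\sum_j\chi_j^2=1$, $|\chi_j'|\le C2^{-j}$,
and $2^{j-1}\le n+1\le2^{j+1}$ for $n\in\supp\chi_j$. For
$\Psi=(\Psi^{(n)})_{n\ge0}\in\D$, set $\Psi_j:=\chi_j(N)\Psi$. Then
$$(\Psi,V\Psi)-\sum_j(\Psi_j,V\Psi_j)
=\frac12\sum_{j,n,n'}\big(\chi_j(n)-\chi_j(n')\big)^2
\big(\Psi^{(n)},V_{nn'}\Psi^{(n')}\big).$$
By Lemma~\ref{band}, the modulus of the right-hand side is at most
$C\|\Psi\|^2$. Let $0<\eps<1$. On the vector $\Psi_j$, we write
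$$V=\wick{P(\phi)}(f_\eta)-\eta\,\wick{P(\phi)}(\zeta^4),\qquad\eta=\eps2^{-j}.$$
Theorem~\ref{main}, \eqref{Hbound}, and Lemma~\ref{band} give
$$(\Psi_j,V\Psi_j)\ge-C\eps\big(\Psi_j,(H+1)\Psi_j\big)
-\big(KJ(f_\eta)+C\eps2^j\big)\|\Psi_j\|^2,$$
where $C$ does not depend on $\eps$. By \eqref{littleo},
$KJ(f_\eta)\le\eps2^j+K_\eps$, with $K_\eps$ independent of $j$. Also,
$2^j\|\Psi_j\|^2\le C(\Psi_j,(H+1)\Psi_j)$. Summing over $j$, we get
$V\ge-C\eps(H+1)-K_\eps-C$. Taking $\eps$ small, we conclude that $H+V$ is
bounded below.

Choose $c$ such that $A:=H+V+c\ge1$. To prove essential self-adjointness, it
suffices to show that $A^*\Psi=0$ implies $\Psi=0$. The operators $V_{nn'}$
are bounded, and $H$ is essentially self-adjoint on the $n$-particle vectors
of $\D$. Hence $A^*\Psi=0$ implies that $\Psi^{(n)}\in D(H)$ and
\begin{equation}\label{kernel}
(H+c)\Psi^{(n)}+\sum_{n'}V_{nn'}\Psi^{(n')}=0,\qquad n\ge0.
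\end{equation}
Let $\chi$ equal $1$ on $[0,L]$, vanish on $[2L,\infty)$, and be linear in
between. Then $\chi(N)\Psi$ belongs to the domain of the closure
$\overline A$. We take the scalar product of \eqref{kernel} with
$\chi(n)^2\Psi^{(n)}$, sum over $n$, and take the real part. Together with
Lemma~\ref{band}, this gives
\begin{align*}
\|\chi(N)\Psi\|^2&\le\big(\chi(N)\Psi,\overline A\chi(N)\Psi\big)\\
&=-\frac12\sum_{n,n'}\big(\chi(n)-\chi(n')\big)^2
\big(\Psi^{(n)},V_{nn'}\Psi^{(n')}\big)
\le C\sum_{n\ge L-4}\|\Psi^{(n)}\|^2.
\end{align*}
Letting $L\to\infty$, we obtain $\Psi=0$.
\end{proof}

\begin{remark}
The last step uses a known principle: semiboundedness, combined with
quadratic growth of a band matrix in the Fock space, yields essential
self-adjointness. Masson and McClary \cite{MM} used it for the quartic
Hamiltonian in two dimensions. Finkelshtein, Kondratiev, Kutoviy, and
Lytvynov \cite{FKKL} applied it, through Nussbaum's theorem, to Markov
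generators. By Theorem~\ref{nogo}, the semiboundedness statement of
Theorem~\ref{ham} fails for every $P$ of higher degree and every $f\ne0$.
\end{remark}

\end{document}
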